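\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\SD}{{\mathcal{D}}}
\newcommand{\SE}{{\mathcal{E}}}
\newcommand{\SW}{{\mathcal{W}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\HI}{{\mathcal{H}\mathcal{I}}}
\newcommand{\FHI}{{\mathcal{F}\mathcal{H}\mathcal{I}}}
\newcommand{\net}{{\operatorname{n.e.t.}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\D}{{\mathbb{D}}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Flexibility for horizontal immersions]{A short proof of flexibility for horizontal immersions in Engel manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Del Pino and Presas proved that immersed loops tangent to an Engel structure satisfy a full $h$--principle, provided that the closed orbits of the kernel are discarded. We give a short and self--contained proof, which includes the $C^0$--close version and the version for families of Engel structures.

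The loops are first made horizontal, and only afterwards immersed. Each of the two deformations is explicit, up to a correction supplied by the inverse function theorem.
\end{abstract}

\maketitle

\section{History of the problem and plan of the proof}

An Engel structure $\SD$ contains a distinguished line field $\SW$, its kernel. R. Bryant and L. Hsu \cite{BH} discovered that short segments of $\SW$--orbits are rigid: among curves tangent to $\SD$ with the same ends, their only $C^1$--small deformations are reparametrisations. On the flexible side, J. Adachi \cite{Ad} and H. Geiges \cite{Gei} classified the horizontal knots of the standard Engel space by their rotation number. \'A. del Pino and F. Presas \cite{PP} then proved that, in any Engel manifold, the horizontal immersed loops that are not everywhere tangent to $\SW$ have the weak homotopy type of their formal counterparts. They also showed that the $\SW$--orbits must in general be excluded. Their $h$--principle is Theorem \ref{thm:main} below, and our purpose is to give a simpler proof of it.

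The argument in \cite{PP} first puts the tangencies with $\SW$ in general position. A jiggled triangulation then reduces the problem to Darboux charts, where one applies the $h$--principle for legendrian immersions and corrects an area integral by Reidemeister moves. R. Casals and del Pino \cite{CP} extended the result to embeddings, along similar lines. J. Mart\'inez--Aguinaga and del Pino \cite{MP} extended it to bracket--generating distributions: they pass to almost horizontal curves by convex integration, localise to charts, and insert there models called tangles and controllers.

We separate the two conditions that a horizontal immersion has to satisfy. If curves are allowed to stop, a family of loops is easily made horizontal, by replacing short arcs with horizontal paths having the same ends (Proposition \ref{prop:horizontal}). A single corrugation of the velocity then makes all the loops immersed, in the prescribed formal class (Proposition \ref{prop:immersed}). In both constructions one has to move the endpoint of a horizontal path slightly, and this can be done when the path is somewhere transverse to $\SW$ (Lemma \ref{lem:closing}). Both act on the whole family at once. Hence we need no general position, triangulation or normal form, and we quote no other $h$--principle. The tools are the elementary theory of ODEs and the inverse function theorem.

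The ingredients have well--known sources, and what we contribute is the way of combining them. Lemmas \ref{lem:regular} and \ref{lem:weak} are standard facts about the endpoint map, see \cite{BH,Mo} and \cite{BL,LM} respectively; we include their proofs. Joining nearby points by a continuous choice of horizontal paths is the usual approach to horizontal loop spaces without the immersion condition, see \cite{Sa,BL,LM} and also \cite{Ge}. In \cite{BL,LM} the path joining a point to itself is constant. Ours is instead a retraced loop at which the endpoint map is submersive, an idea taken from J.--M. Coron's return method \cite{Co} and E. Sontag's generic loops \cite{So}. Halting a curve to make room for deformations is the stopping trick of \cite{MP}. Lastly, our corrugation is a variant of W. Thurston's figure eight \cite{Le}, and an instance of M. Gromov's one--dimensional convex integration \cite{Gr}.

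Section \ref{sec:prelim} contains the definitions and the two standard lemmas. The theorem is proved in Section \ref{sec:main}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Engel structures and horizontal curves}

As in \cite{PP}, $M$ is a closed $4$--manifold; for open ones see Remark \ref{rem:open}. Individual distributions, curves and sections are smooth, but their dependence on parameters is only assumed to be continuous. We write $\NS^1 = \R/\Z$.

\begin{definition}
A plane field $\SD \subset TM$ is an \emph{Engel structure} if $\SE = [\SD,\SD]$ has rank $3$ everywhere and $[\SE,\SE] = TM$. The Lie bracket induces skew--symmetric tensors $\SD \times \SD \to \SE/\SD$ and $\SE \times \SE \to TM/\SE$. The null space of the second one is a line field $\SW \subset \SD$, the \emph{kernel} of $\SD$.
\end{definition}

Thus, for a section $Z$ of $\SD$ and a point $p \in M$:
\begin{itemize}
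\item[(E1)] if $Z(p) \neq 0$, then $\SD_p$ and the vectors $[Z,Y](p)$, $Y \in \Gamma(\SD)$, span $\SE_p$;
\item[(E2)] $[Z,Y](p) \in \SE_p$ for all $Y \in \Gamma(\SE)$ if and only if $Z(p) \in \SW_p$.
\end{itemize}
Families of Engel structures are taken to be continuous in the $C^2$--topology.

\begin{definition}
A path or loop $\gamma$ is \emph{horizontal} if $\gamma'(s) \in \SD$ for all $s$; its velocity is allowed to vanish. It is \emph{n.e.t.} (not everywhere tangent to $\SW$) if it is horizontal and $\gamma'(s) \notin \SW$ for some $s$.

A \emph{formal horizontal immersion} $(\gamma,F)$ consists of a loop $\gamma: \NS^1 \to M$ and a nowhere zero section $F$ of $\gamma^*\SD$.
\end{definition}

Let $\FHI(\SD)$ be the space of formal horizontal immersions with the $C^0$--topology, and $\HI^\net(\SD)$ the space of immersed n.e.t. loops with the $C^1$--topology. The latter is a subspace of the former through $\gamma \mapsto (\gamma,\gamma')$.

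\subsection{Interpolation} \label{ssec:interpolation}

Fix an embedding $M \subset \R^r$ and a smooth retraction $\pi$ of a tubular neighbourhood onto $M$. Let $P(x): \R^r \to \SD_x$ be the orthogonal projection. Given $(\gamma,F)$ and $(\eta,H)$ in $\FHI(\SD)$, with $\eta$ uniformly close to $\gamma$, set
\begin{equation} \label{eq:interpolation}
\gamma^t = \pi\big((1-t)\gamma + t\eta\big), \qquad F^t = P(\gamma^t)\big((1-t)F + tH\big), \qquad t \in [0,1].
\end{equation}
Since $P(\gamma)F = F$ and $P(\eta)H = H$, the vector $F^t$ differs from $(1-t)F+tH$ by at most a constant times $(|F|+|H|)\,|\gamma - \eta|$. Therefore, if $C^{-1} \leq |(1-t)F+tH| \leq C$ for all $t$, and $\eta$ is close enough to $\gamma$ in terms of $C$, then \eqref{eq:interpolation} is a path in $\FHI(\SD)$ between the two pairs. It is constant if they agree.

\subsection{The endpoint map}

A \emph{control} is a smooth map $u: [0,1] \to \R^r$. It defines a time--dependent section $Z_s(x) = P(x)u(s)$ of $\SD$, with flow $\varphi_s$. Its \emph{trajectory} from $p \in M$ is the horizontal path $x(s) = \varphi_s(p)$, that is, the solution of
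\begin{equation} \label{eq:ode}
x' = P(x)u, \qquad x(0) = p.
\end{equation}
Any horizontal path $\gamma$ is the trajectory of the control $\gamma'$ from $\gamma(0)$. Write $\SV$ for the space of controls with compact support in $(0,1)$. Note that if $u$ is a smooth map on $\NS^1$, $v \in \SV$, and a trajectory of $u+v$ ends where it starts, then this trajectory is a smooth loop.

Set $\Lambda_s = d_p\varphi_1 \circ (d_p\varphi_s)^{-1}: T_{x(s)}M \to T_{x(1)}M$. By variation of constants, the derivative of the endpoint $x(1)$ with respect to $u$, in the direction $v$, is
\begin{equation} \label{eq:L}
L(v) = \int_0^1 \Lambda_s P(x(s))v(s)\, ds.
\end{equation}

\begin{lemma} \label{lem:regular}
The map $L: \SV \to T_{x(1)}M$ is surjective if and only if $x$ is n.e.t.
\end{lemma}
\begin{proof}
By \eqref{eq:L}, a covector annihilates $S = L(\SV)$ exactly when it annihilates all the planes $\Lambda_s\SD_{x(s)}$, so $S$ is their span. Moreover, for any vector field $Y$, the identity $\frac{d}{ds}\varphi_s^*Y = \varphi_s^*[Z_s,Y]$ gives
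\begin{equation} \label{eq:bracket}
\frac{d}{ds}\, \Lambda_s Y(x(s)) = \Lambda_s [Z_s,Y](x(s)).
\end{equation}
Suppose that $x'(s) = Z_s(x(s)) \notin \SW$ for all $s$ in an open interval. On that interval, \eqref{eq:bracket} for $Y \in \Gamma(\SD)$ and (E1) show that $S \supset \Lambda_s\SE_{x(s)}$. Then \eqref{eq:bracket} for $Y \in \Gamma(\SE)$ and (E2) show that $S = T_{x(1)}M$.

If instead $x'(s) \in \SW$ for all $s$, then by \eqref{eq:bracket} and (E2) the hyperplane $\Lambda_s\SE_{x(s)}$ does not depend on $s$, so it contains $S$.
\end{proof}

\subsection{Families of controls}

Let $T$ be a compact metric space. A family of controls $u_\lambda$, $\lambda \in T$, is \emph{strongly continuous} if it is continuous for the uniform norm. It is \emph{weakly continuous} if it is uniformly bounded and the primitives $s \mapsto \int_0^s u_\lambda$ are strongly continuous. The second notion allows for fast oscillations.

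\begin{lemma} \label{lem:weak}
Let $\SD_\lambda$ and $p_\lambda$ be continuous families of Engel structures and points, and let $u_\lambda$ be weakly continuous. Then the trajectories $x_\lambda(s)$ and the differentials $d_{p_\lambda}\varphi_{\lambda,s}$ are continuous in $(\lambda,s)$. If $u_\lambda$ is strongly continuous, then $x_\lambda$ is $C^1$--continuous in $\lambda$.
\end{lemma}
\begin{proof}
Fix $\mu \in T$ and let $\lambda \to \mu$. We have
\[ x_\lambda(s) - x_\mu(s) = p_\lambda - p_\mu + \int_0^s \big(P_\lambda(x_\lambda) - P_\mu(x_\mu)\big)u_\lambda + \int_0^s P_\mu(x_\mu)(u_\lambda - u_\mu). \]
Integration by parts shows that the last term tends to zero uniformly in $s$. The first integrand is bounded by $C|x_\lambda - x_\mu| + o(1)$. By Gronwall's inequality, $x_\lambda \to x_\mu$ uniformly.

A tangent vector carried by the flow satisfies $\xi' = \big(d_xP_\lambda(\xi)\big)u_\lambda$, so $|\xi(s)| \leq C|\xi(0)|$. Hence the pair $(x,\xi)$ stays in a compact part of $TM$, where it solves an equation of the form \eqref{eq:ode}, and the same estimate applies to it. The last claim is read off from \eqref{eq:ode}.
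\end{proof}

\section{The $h$--principle} \label{sec:main}

\subsection{A closing lemma}

All the corrections that we need come from the following statement.

\begin{lemma} \label{lem:closing}
Let $(\SD_\lambda,p_\lambda,u_\lambda)$, $\lambda \in T$, be as in Lemma \ref{lem:weak}, and let $q_\lambda \in M$ be continuous in $\lambda$. Suppose that, for $\lambda$ in a closed set $T_0 \subset T$, the trajectory $x_\lambda$ is n.e.t. and ends at $q_\lambda$.

Then, over a neighbourhood of $T_0$, there is a strongly continuous family $v_\lambda \in \SV$, vanishing over $T_0$, such that the trajectory of $u_\lambda + v_\lambda$ from $p_\lambda$ is n.e.t. and ends at $q_\lambda$.
\end{lemma}
\begin{proof}
Write $\End_\lambda(v)$ for the endpoint of the trajectory of $u_\lambda + v$ from $p_\lambda$, and $L_\lambda$ for its derivative at $v=0$. When $v$ ranges over a finite--dimensional subspace of $\SV$, both $\End_\lambda(v)$ and its derivative in $v$ are continuous in $(\lambda,v)$. This follows from \eqref{eq:L} and from Lemma \ref{lem:weak} applied to $u_\lambda + v$.

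For each $\lambda \in T_0$, Lemma \ref{lem:regular} provides four elements of $\SV$ that $L_\lambda$ takes to a basis, and they serve for nearby $\lambda$ too. By compactness, there is a finite--dimensional $V \subset \SV$ such that $L_\lambda|_V$ is surjective for all $\lambda$ in an open set $U \supset T_0$. Fix an inner product on $V$. The orthogonal complements of $\ker(L_\lambda|_V)$ form a vector bundle $B \to U$ of rank $4$. Consider
\[ \Phi: B \to U \times M, \qquad \Phi(\lambda,v) = (\lambda,\End_\lambda(v)). \]
Near the zero section its fibrewise derivative is invertible, so there $\Phi$ is a local homeomorphism, by the inverse function theorem with a continuous parameter. Being injective on the compact set $T_0 \times \{0\}$, it restricts to an open embedding of a small neighbourhood of that set. The image contains $(\lambda,q_\lambda)$ for $\lambda$ near $T_0$, and we define $(\lambda,v_\lambda)$ to be its preimage. The derivative of $\End_\lambda$ at $v_\lambda$ is surjective, so the new trajectory is n.e.t. by Lemma \ref{lem:regular}.
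\end{proof}

\subsection{The main theorem}

\begin{theorem}[del Pino--Presas] \label{thm:main}
For every Engel structure $\SD$ on $M$, the map $\HI^\net(\SD) \to \FHI(\SD)$ is a weak homotopy equivalence.
\end{theorem}

As in \cite{PP}, we prove more, by letting the Engel structure vary. Fix a compact manifold $K$, whose boundary may be empty, and a family of Engel structures $\SD_k$, $k \in K$, with projections $P_k$. A \emph{formal family} is a $C^0$--continuous family $(\gamma_k,F_k) \in \FHI(\SD_k)$. It is \emph{genuine} at $k$ if $F_k = \gamma_k'$ and $\gamma_k \in \HI^\net(\SD_k)$. A \emph{deformation} is a homotopy of formal families that is constant over $\partial K$. By saying that a \emph{$C^0$--small} deformation exists, we mean that it can be chosen to move every point $\gamma_k(s)$ less than any prescribed distance.

\begin{theorem} \label{thm:families}
A formal family that is genuine over $\partial K$ has a $C^0$--small deformation to a family that is genuine over all of $K$.
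\end{theorem}

Theorem \ref{thm:main} follows by taking $\SD_k = \SD$ and $K = \D^m$, for all $m \geq 0$. The two halves of the proof are the following.

\begin{proposition} \label{prop:horizontal}
A formal family that is genuine near $\partial K$ has a $C^0$--small deformation, constant near $\partial K$, after which the loops $\gamma_k$ are n.e.t. and $C^1$--continuous in $k$.
\end{proposition}

\begin{proposition} \label{prop:immersed}
Suppose that a formal family is genuine near $\partial K$, and that its loops $\gamma_k$ are n.e.t. and $C^1$--continuous in $k$. Then it has a $C^0$--small deformation to a family that is genuine over all of $K$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:families}]
In view of the propositions, it is enough to make the family genuine near $\partial K$. If $\SD_k$ does not depend on $k$, we just reparametrise $K$, collapsing a thin collar onto $\partial K$.

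In general, let $T$ be a closed collar and $k \mapsto \bar k$ its projection onto $T_0 = \partial K$. Apply Lemma \ref{lem:closing} to the structures $\SD_k$, the controls $\gamma_{\bar k}'$, and the points $p_k = q_k = \gamma_{\bar k}(0)$. Near $\partial K$ we obtain a $C^1$--continuous family of loops $\eta_k$, n.e.t. for $\SD_k$, with $(\eta_k,\eta_k') = (\gamma_k,F_k)$ over $\partial K$. Over a small neighbourhood of $\partial K$ these two pairs are as close as we like, so $\eta_k$ is immersed and \eqref{eq:interpolation} joins $(\gamma_k,F_k)$ to $(\eta_k,\eta_k')$. Follow this path up to time $\chi(k)$, where $\chi: K \to [0,1]$ is supported in that neighbourhood and equals $1$ near $\partial K$.
\end{proof}

\subsection{Making the loops horizontal: proof of Proposition \ref{prop:horizontal}} \label{ssec:horizontal}

Fix $\varepsilon > 0$.

\textsl{Step I. Joining nearby points.} Choose non--zero bump functions $b_1,\dots,b_r$, supported in disjoint closed subintervals of $(0,1)$, and set
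\begin{equation} \label{eq:w}
w = (b_1',\dots,b_r') \in \SV.
\end{equation}
Scale them so that $\int_0^1|w| < \varepsilon$. Let $X_i = P_k(\cdot)e_i$, where $e_1,\dots,e_r$ is the standard basis of $\R^r$. During the $i$--th subinterval, the trajectory of $tw$ from $p$ is the image of $p$ under the time $tb_i(s)$ flow of $X_i$. It therefore goes out and back along each $X_i$ in turn, and ends at $p$. We call it the \emph{star} $S_k^t(p)$, $t \in [0,1]$.

The star $S_k^0(p)$ is constant. The star $S_k^1(p)$ is n.e.t., because the $X_i$ span $\SD_k$, and so one of them is transverse to the kernel near $p$.

Apply Lemma \ref{lem:closing} to the control $w$, with $\lambda = (k,p,q) \in K \times M \times M$ and $T_0 = \{p=q\}$. For some $\delta \in (0,\varepsilon)$ we obtain a $C^1$--continuous family of n.e.t. paths
\[ \sigma_k(p,q) \text{ from $p$ to $q$}, \qquad |p-q| < \delta, \qquad \sigma_k(p,p) = S_k^1(p). \]
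Their controls lie in $\SV$, so they are stationary near their ends. If $\delta$ is small, they have length less than $\varepsilon$.

\textsl{Step II. Replacing short arcs.} Cut $\NS^1$ into equal intervals, so short that their images under every $\gamma_k$ have diameter less than $\delta$. Let $\alpha: [0,1] \to M$ be one of the resulting arcs of $\gamma_k$, affinely reparametrised, and let $q = \alpha(1)$. Fix a smooth non--decreasing $\beta: [0,1] \to [0,1]$, equal to $0$ near $0$ and to $1$ near $1$, and put $\alpha_t(s) = \alpha(t\beta(s))$. Writing $*$ for concatenation, we perform three consecutive homotopies, with fixed ends, on all the arcs simultaneously:
\begin{itemize}
\item[(a)] $s \mapsto \alpha\big((1-t)s + t\beta(\min\{2s,1\})\big)$, with $t$ going from $0$ to $1$. The arc comes to a halt at $q$.
\item[(b)] $\alpha_1 * S_k^t(q)$, with $t$ going from $0$ to $1$. A star grows at $q$.
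\item[(c)] $\alpha_t * \sigma_k(\alpha(t),q)$, with $t$ going from $1$ to $0$. The original arc is withdrawn.
\end{itemize}
The pieces glue to smooth loops: in (a) the reparametrisations are affine of slope $1-t$ near both ends, and in (b) and (c) all paths are stationary near their ends. Everything takes place within distance $\varepsilon$ of $q$, so no point moves more than $2\varepsilon$. Denote the total homotopy by $\gamma_k^\tau$, $\tau \in [0,1]$. It is $C^0$--continuous and has two further properties.
\begin{itemize}
\item[(i)] The loops $\gamma_k^1$ are n.e.t. and $C^1$--continuous in $k \in K$. Indeed, they are made of constant paths and of the paths $\sigma_k(\alpha(0),\alpha(1))$.
\item[(ii)] Let $A$ be a closed neighbourhood of $\partial K$ over which the family is genuine. For $k \in A$, all the $\gamma_k^\tau$ are n.e.t. and $C^1$--continuous in $(k,\tau)$. Indeed, the pieces are then horizontal and $C^1$--continuous. During (a) and (b) the loop traverses the whole of $\gamma_k$, which is n.e.t., and during (c) it contains a path $\sigma_k$.
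\end{itemize}

\textsl{Step III. Cutting off.} Take a continuous $\chi: K \to [0,1]$ that is $0$ near $\partial K$ and $1$ outside $A$, and set $\tilde\gamma_k^\tau = \gamma_k^{\tau\chi(k)}$. The closed sets $\{\chi = 1\}$ and $A$ cover $K$, so by (i) and (ii) the loops $\tilde\gamma_k^1$ are n.e.t. and $C^1$--continuous in $k$.

It remains to carry $F_k$ along. Choose $0 = \tau_0 < \dots < \tau_n = 1$ so that, for all $k$ and $s$, the projection $P_k(\tilde\gamma_k^\tau(s))$ varies by less than $1$ in operator norm on each $[\tau_j,\tau_{j+1}]$. Starting from $F_k^0 = F_k$, set $F_k^\tau = P_k(\tilde\gamma_k^\tau)F_k^{\tau_j}$ on that interval. These sections are nowhere zero, and equal $F_k$ when $\chi(k) = 0$. Then $(\tilde\gamma_k^\tau,F_k^\tau)$ is the required deformation. \hfill$\Box$

\subsection{Making the loops immersed: proof of Proposition \ref{prop:immersed}}

We shall add to $\gamma_k'$ a fast oscillation of mean zero, chosen so that the sum avoids the closed ray
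\[ \ell_k(s) = \{-\nu F_k(s) \,:\, \nu \geq 0\}. \]
The segment joining $F_k(s)$ to any vector outside this ray misses the origin.

\textsl{Step I. The corrugation.} Regard the control $w$ in \eqref{eq:w} as a function of $\theta \in \NS^1$. It has mean zero and its values span $\R^r$. Let $g_k(s,\theta)$ be the orthogonal projection of $w(\theta)$ onto the line of $(\SD_k)_{\gamma_k(s)}$ perpendicular to $F_k(s)$. As a function of $\theta$, it has mean zero and is not identically zero. Omitting $k$ and $s$ from the notation, define
\[ c(\theta) = g(\theta) + \left(\int_0^1 |g|^2 - |g(\theta)|^2\right)F. \]
This loop lies in $\SD_k$ and has mean zero. It avoids $\ell$: if $c(\theta)$ is a multiple of $F$, then $g(\theta) = 0$, and the multiple is positive. (For sinusoidal $g$, this formula gives the velocity of a figure eight. We use $w$ so that no orientation of $\SD_k$ is needed.)

By compactness, the distance from $c_k(s,\theta)$ to $\ell_k(s)$ is bounded below by some $d>0$. Fix $R > \max_{k,s}|\gamma_k'(s)|/d$. Take a continuous $\rho: K \to [0,R]$ that vanishes on $\partial K$ and equals $R$ outside a neighbourhood of $\partial K$ over which the family is genuine. We claim that
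\[ a_k(s,\theta) = \gamma_k'(s) + \rho(k)\,c_k(s,\theta) \]
never lies in $\ell_k(s)$. If $\rho(k) = R$, this holds because $Rc$ is at distance at least $Rd > |\gamma'|$ from $\ell$. Otherwise $\gamma' = F$, and $F + \rho c = -\nu F$ with $\nu \geq 0$ would force $\rho > 0$ and $c \in \ell$. By compactness again, there is a constant $C$ such that
\begin{equation} \label{eq:bounds}
C^{-1} \leq |(1-t)F_k(s) + t\,a_k(s,\theta)| \leq C \qquad \text{for all } k,\ s,\ \theta \text{ and } t \in [0,1].
\end{equation}

\textsl{Step II. Closing up.} Over the compact space $T = K \times \{1,2,\dots,\infty\}$, consider the controls
\[ u_{k,N}(s) = a_k(s,Ns), \qquad u_{k,\infty} = \gamma_k', \]
each of which is a smooth map on $\NS^1$. They form a weakly continuous family. Indeed, they are uniformly bounded, and strongly continuous in $k$ for fixed $N$. Split $[0,s]$ into intervals of length $1/N$ and a remainder, and freeze the first argument of $c_k$ on each interval. Since $c_k$ has mean zero in $\theta$,
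\[ \left|\int_0^s (u_{k,N} - \gamma_k')\right| \leq R\left(\omega(1/N) + \frac{\max|c|}{N}\right) \longrightarrow 0, \]
where $\omega$ is a modulus of continuity for $c$ in the variable $s$, uniform in $k$ and $\theta$.

On the closed set $T_0 = \{N = \infty\} \cup \{k \in \partial K\}$ the control is $\gamma_k'$, and its trajectory from $\gamma_k(0)$ is the n.e.t. loop $\gamma_k$. Apply Lemma \ref{lem:closing} with $p = q = \gamma_k(0)$. For all large $N$ and all $k$, it provides $v_{k,N} \in \SV$ such that the trajectory $\eta_{k,N}$ of $u_{k,N} + v_{k,N}$ is a smooth n.e.t. loop. For fixed $N$ these loops are $C^1$--continuous in $k$, and $\eta_{k,N} = \gamma_k$ over $\partial K$.

\textsl{Step III. The formal homotopy.} As $N \to \infty$ we have $v_{k,N} \to 0$ and, by Lemma \ref{lem:weak}, $\eta_{k,N} \to \gamma_k$, both uniformly in $(k,s)$. Since $P_k(\gamma_k)u_{k,N} = u_{k,N}$, it follows that
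\[ \eta_{k,N}' - u_{k,N} = \big(P_k(\eta_{k,N}) - P_k(\gamma_k)\big)u_{k,N} + P_k(\eta_{k,N})v_{k,N} \longrightarrow 0 \]
uniformly as well. Hence, for large $N$, the bounds \eqref{eq:bounds} hold with $\eta_{k,N}'$ in place of $a_k$ and $2C$ in place of $C$. Taking $t=1$, we see that every $\eta_{k,N}$ is immersed. As $C$ does not depend on $N$, Subsection \ref{ssec:interpolation} shows that, for large $N$, formula \eqref{eq:interpolation} is a $C^0$--small deformation from $(\gamma_k,F_k)$ to the genuine family $(\eta_{k,N},\eta_{k,N}')$. This proves Proposition \ref{prop:immersed}, and with it Theorems \ref{thm:families} and \ref{thm:main}. \hfill$\Box$

\begin{remark} \label{rem:open}
The compactness of $M$ served only to have complete flows and uniform constants, and both theorems hold for open $M$ too. Embed $M$ properly, and multiply the right hand side of \eqref{eq:ode} by a compactly supported function that equals $1$ near the compact set swept out by the given loops. In Step I of Subsection \ref{ssec:horizontal}, let $p$ and $q$ range over a small compact neighbourhood of that set. All our deformations are $C^0$--small, so no curve that we construct leaves the region where the equation is unchanged.
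\end{remark}

\end{document}
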